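# Exact time-reversal invariant topological superfluids in an attractive Hubbard bilayer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field calculations indicate that *s*-wave attraction alone can turn a spin-orbit coupled bilayer into a topological superfluid with time-reversal (TR) symmetry. We prove a many-body version of this prediction for a number-conserving flat-band Hubbard bilayer. At an explicit Zeeman field, the band-projected model has a unique ground state at each allowed particle number, and its layers are phase locked. At every filling this state has off-diagonal long-range order and strictly positive phase stiffness. Two layers realize the nontrivial $\mathbb Z_2$ index of class DIII in one and two dimensions, and every nonzero winding number in three. The same construction gives every nonzero BDI winding number in one dimension. A nearest-neighbor ladder has exact Majorana Kramers pairs. Ground states of unprojected models with finite-range hopping approach these superfluids in a controlled limit.

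---

Superfluids with TR symmetry can carry protected Majorana boundary modes. Class DIII has a $\mathbb Z_2$ index in one and two dimensions and an integer winding number in three, while class BDI has an integer index in one dimension [1,2]. Most proposals for DIII phases use unconventional pairing, phase-biased junctions or repulsion [3], and proximity to a conventional superconductor is insufficient for noninteracting systems [4]. Huang, Chui, Liu, Zhang and Gong observed that contact attraction can suffice in a bilayer whose TR operation exchanges the layers [5]. Their evidence is a numerical solution of the two-dimensional mean-field equations, from which they also inferred phase locking of the layers. A related proposal with boson-mediated attraction also uses mean-field theory [6].

Results that conserve particle number are more limited. TR invariant wires have been studied by bosonization and numerics [7], and there are theorems for models with long-range pairing interactions or a reservoir [8]. Exact paired states of short-range models were found in Refs. [9–11]. Any BCS state has a number-conserving parent Hamiltonian [12], but its interaction is generally not an on-site attraction. Closest to the present work, Han, Herzog-Arbeitman, Gao and Khalaf showed that local attraction in a single flat band has exact chiral ground states when a one-body term is tuned [13]. They left uniqueness open and bounded the stiffness from below numerically. Recent exact stiffness formulas [14] concern models with a pseudospin SU(2) symmetry, which those of Ref. [13] lack.

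Here we combine the layer-exchanging symmetry of Ref. [5] with a multiband form of the construction of Ref. [13]. We prove uniqueness of the ground state, determine its topological class in every dimension, and prove that its stiffness is positive. We also control the limit in which an unprojected Hubbard model approaches the solvable one. To our knowledge, these are the first exact DIII superfluid ground states produced by on-site attraction alone.

## Results

**Physical model.** Consider $V$ sites $i$, each with two spin states $A$ and $B$. The site label includes the layer, and which spin is called $A$ may depend on the layer. The bands are derived from an invertible Hermitian matrix

$$h=\begin{pmatrix}\xi&\Lambda\\ \Lambda^\dagger&-\xi^T\end{pmatrix},\qquad \Lambda^T=-\Lambda .\tag{1}$$

The blocks refer to spin. Thus $h$ conserves particle number, although it has the shape of a Bogoliubov–de Gennes (BdG) matrix. Exchanging $A$ with $B$ and conjugating sends $h$ to $-h$. The projector onto negative energies therefore has rank $V$ and the form

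$$P=\begin{pmatrix}R&F\\F^\dagger&1-R^T\end{pmatrix},\qquad F^T=-F .\tag{2}$$

We call $h$ *connected* if the links $\{i,j\}$ with $F_{ij}\ne0$ form a connected graph on the $V\ge2$ sites.

We flatten the bands, separate them by a gap $G$, and add an on-site attraction $U>0$:

$$H_G=GN_+-U\sum_i n_{iA}n_{iB}+U\sum_iP_{iB,iB}\,n_{iA},\qquad N_+=c^\dagger(1-P)c .\tag{3}$$

The last term is a Zeeman field plus a potential, tuned as in Ref. [13]. Let $a_i=(Pc)_{iA}$ and $b_i=(Pc)_{iB}$. Projection onto the lower band gives

$$H=U\sum_iS_i^\dagger S_i,\qquad S_i=b_i^\dagger a_i .\tag{4}$$

The projection is controlled by the operator bound (see Methods)

$$H_G\ge H+\tfrac12GN_+-CVU^2/G ,\tag{5}$$

where $C$ denotes a constant independent of the volume.

Our main example is the bilayer

$$h(\mathbf k)=M\rho_z\sigma_z+s_1\sigma_x+s_2\sigma_y+s_3\rho_x\sigma_z-t\rho_x .\tag{6}$$

Here $\rho$ and $\sigma$ act on layer and spin, $M(\mathbf k)$ is even and $\mathbf s(\mathbf k)$ is odd. Its TR symmetry is $\mathcal T=i\rho_x\sigma_yK$, with $K$ complex conjugation. In two dimensions, Eq. (6) is a lattice version of the spin and layer dependent part of the $T_{xy}$ model of Ref. [5]. We let the Zeeman term $M$ depend on momentum, as in Raman lattices [15].

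In the basis $c_A=(c_{1\uparrow},c_{2\downarrow})$, $c_B=(-c_{1\downarrow},c_{2\uparrow})$, Eq. (6) takes the form (1), with

$$\xi=M,\qquad \Lambda=(\mathbf s\cdot\boldsymbol\tau-t)\,i\tau_y,\qquad \mathcal T=\mathrm{diag}(i\tau_y,i\tau_y)K .\tag{7}$$

The Pauli matrices $\boldsymbol\tau$ act on the layer label within $A$ or $B$. The interaction in Eq. (3) is then the intralayer *s*-wave attraction. The tuned term consists of a chemical potential and opposite Zeeman fields in the two layers.

**Exact ground states and phase locking.** For complex $\lambda\neq0$, define $\gamma_i=a_i-\lambda b_i^\dagger$. Equation (2) gives

$$\{\gamma_i,\gamma_j\}=0,\qquad \{\gamma_i,\gamma_j^\dagger\}=\big[R+|\lambda|^2(1-R)\big]_{ij}.\tag{8}$$

The last matrix is at least $\min(1,|\lambda|^2)$. Hence the $\gamma_i$ have a unique vacuum $|\lambda\rangle$ in the lower band. Since $S_i=b_i^\dagger\gamma_i$, this BCS state and all its fixed-number components have zero energy.

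Let $z_A$ and $z_B$ be the multiplicities of the eigenvalues $1$ and $0$ of $R$. They count the band orbitals with pure spin $A$ and pure spin $B$.

**Theorem 1.** *Let $h$ be connected and $z_B\le N\le V-z_A$. If $N-z_B$ is odd, $H$ has no zero-energy state with $N$ particles. If it is even, there is exactly one, the normalized $N$-particle component $|N\rangle$ of $|\lambda\rangle$. For such $N\ge z_B+2$,*

$$\langle N-2|b_ia_i|N\rangle=\zeta_N\,\langle N-2|b_ib_i^\dagger|N-2\rangle ,\tag{9}$$

*where $\zeta_N\neq0$ is independent of $i$.*

Translation invariance is not required. Equation (9) says that the pair amplitude has the same phase on every site. In the bilayer, TR symmetry also makes its magnitude equal in the two layers. This is an exact counterpart of the locking $\Delta_1=\Delta_2$ found numerically in Ref. [5].

**Topological phases.** From now on $h$ is translation invariant, of finite range and gapped. TR symmetry means invariance under $\mathcal T=\mathrm{diag}(\mathcal U,\mathcal U)K$, where $\mathcal U$ is a signed permutation of the layers. Class DIII has $\mathcal U^2=-1$ and class BDI has $\mathcal U^2=+1$. In both cases $H_G$ is TR invariant, and so is $|\lambda\rangle$ for real $\lambda$.

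The on-site combinations $\chi_i^\pm=(c_{iA}\pm c_{iB}^\dagger)/\sqrt2$ are canonical fermions. TR acts on each of the two species through $\mathcal U$.

**Theorem 2.** *For every $\lambda>0$, a gapped path of TR invariant BdG Hamiltonians connects $|\lambda\rangle$ to the product of the $\chi^-$ vacuum and the ground state of $h$, read as a BdG Hamiltonian for $\chi^+$. The couplings along the path decay exponentially.*

The superfluid thus has the BdG invariants of $h$ at every density. For one layer without TR symmetry, the same proof recovers the Chern number relation of Ref. [13].

This classification also applies to the interacting Hamiltonian once a symmetry-breaking source selects the phase. The term $\epsilon\sum_i\gamma_i^\dagger\gamma_i$ is the projection of an on-site *s*-wave pairing field and on-site potentials. By Eq. (8), the operator

$$H+GN_++\epsilon\sum_i\gamma_i^\dagger\gamma_i$$

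has the unique ground state $|\lambda\rangle$ and a gap of at least $\min(G,\epsilon,\epsilon\lambda^2)$. This holds for all $U\ge0$, all volumes and arbitrarily small $\epsilon>0$.

Read as a BdG matrix, Eq. (7) has dispersion $M$, triplet pairing $\mathbf s$ and singlet pairing $-t$. In $d\le3$ dimensions we take

$$M=d-1-\sum_{\mu\le d}\cos k_\mu,\qquad s_\mu=\alpha\sin k_\mu\quad(\mu\le d),\qquad 0<|t|<\alpha ,\tag{10}$$

with the other $s_\mu$ zero. Table I lists the resulting phases. All its models are connected (see Methods).

*Table I. Exact superfluids. Here $w$ is any nonzero integer, and $\beta\ne0$ is small. In the third row, $t\neq0$ is chosen small after $\beta$.*

| Class | $d$ | Band model | Invariant |
|---|---|---|---|
| DIII | 1, 2 | Eq. (10) | nontrivial $\mathbb Z_2$ |
| DIII | 3 | Eq. (10) | $\mathcal W=\pm1$ |
| DIII | 3 | Eq. (10) with $k_z\to wk_z$, then $\beta\sin k_z$ added to $s_3$ | $\mathcal W=\pm w$ |
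| BDI | 1 | one layer, $-\sigma_z\cos wk+\sigma_y(\sin wk+\beta\sin k)$, $\mathcal T=K$ | $\mathcal W=\pm w$ |

**Long-range order and stiffness.** Call $h$ *inverted* if it is connected on the infinite lattice, $\xi=M(\mathbf k)$ is an even scalar, and the gradients of $M$ on the set $M=0$ span $\mathbb R^d$. Every model in Table I is inverted.

Let a bar denote the average over $\mathbf k$ and over the eigenvalues $r$ of $R(\mathbf k)$. For $\lambda>0$, set

$$n_\lambda(r)=\frac{\lambda^2(1-r)}{r+\lambda^2(1-r)},\qquad \nu=\overline{n_\lambda},\qquad \kappa=\overline{(1-r)(1-n_\lambda)} .\tag{11}$$

Each filling $\nu\in(0,1)$ corresponds to one $\lambda$, and $\kappa>0$.

To define the stiffness, build Eq. (4) from $h(\mathbf k+\mathbf q)$ on a torus of side $L$. Its lowest $N$-particle energy is $E_N(\mathbf q)=\frac V2\,\mathbf q\cdot D_s\mathbf q+O(q^3)$. The tensor $D_s$ is the Kohn curvature [16], which up to normalization is the stiffness studied in Refs. [13,14].

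**Theorem 3.** *Let $h$ be inverted, and let $L\to\infty$ with $N-z_B$ even and $N/V\to\nu\in(0,1)$.*

*(i) Expectations of gauge-invariant local observables in $|N\rangle$ converge to those in $|\lambda\rangle$.*

*(ii) The s-wave pair operator $\Delta=\sum_ic_{iB}c_{iA}$ obeys*

$$\liminf V^{-2}\langle N|\Delta^\dagger\Delta|N\rangle\ge\lambda^2\kappa^2>0 .$$

*(iii) For large $L$, $D_s\ge cU$ as a matrix, with $c>0$ depending only on $h$ and $\nu$.*

Theorems 1 and 3 do not use TR symmetry. In particular, Theorem 1 settles the uniqueness question of Ref. [13] for connected two-orbital models.

**Majorana Kramers pairs.** Take Eq. (6) in one dimension with $t=0$, $M=-\cos k$ and $\mathbf s=(\cos\vartheta,0,\sin\vartheta)\sin k$, where $0<\vartheta<\pi/2$. Then $h^2=1$, so Eq. (3) is a Hubbard ladder with nearest-neighbor hopping. Cut a ring of $L+1$ rungs, with $L$ even, by setting $U=0$ on rung $0$.

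The projected ladder has exactly two zero-energy states for every $1\le N\le2L+1$, even or odd. They are the fixed-number components of four BCS ground states with $\lambda=1$. These four states are related by two Majorana operators at each end. Each pair is a Kramers doublet and is supported on a single bond. The proof is in Methods.

**Away from the solvable point.** At the tuned field, states of different densities are degenerate, so corrections could favor phase separation. A small positive detuning selects the uniform superfluid. Consider

$$H'=H_G+\delta\sum_in_{iA}+Y,\qquad\delta>0 .\tag{12}$$

Here $Y$ is any translation-invariant, number-conserving perturbation whose energy per site is at most $y$ in absolute value in every state.

**Theorem 4.** *Let $h$ be inverted, and fix $U$ and $\nu\in(0,1)$. Take any translation-invariant infinite-volume states minimizing the energy density of $H'$ at filling $\nu$. If $\delta\to0$ and $(U^2/G+y)/\delta\to0$, they converge to $|\lambda\rangle$ on all gauge-invariant local observables.*

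The thermodynamic limit is taken first, and the competing states include phase-separated mixtures. Since $P$ decays exponentially, $Y$ may truncate the hopping to a finite range. Thus, for any region and accuracy, an open set of unprojected finite-range Hubbard models reproduces the exact superfluid in that region.

**Discussion and conclusion.** On-site attraction produces exact, stiff topological superfluids with every nonzero strong DIII or BDI index in up to three dimensions. The no-go theorem [4] does not apply, because the attraction pairs atoms within a layer while TR partners lie in different layers.

The results have definite limits. They concern flat or nearly flat lattice bands, and do not establish the continuum phase diagram or the nodal phases of Ref. [5]. The solvable point has infinite compressibility, which is why long-range order is possible even in one dimension. Theorem 4 controls local observables, but does not prove long-range order at fixed $\delta>0$. Finally, we prove a volume-independent gap only with a pairing source. Whether the odd-fermion excitations of $H$ itself are uniformly gapped remains open.

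## Methods

**Band projection.** Write $c_{iA}=a_i+\tilde c_{iA}$ and $c_{iB}=b_i+\tilde c_{iB}$, so that $N_+=\sum\tilde c^\dagger\tilde c$. Normal order the on-site terms of Eq. (3). The part containing no $\tilde c$ is

$$-Ua_i^\dagger b_i^\dagger b_ia_i+UP_{iB,iB}\,a_i^\dagger a_i=Ua_i^\dagger b_ib_i^\dagger a_i ,$$

which gives Eq. (4). The remainder is Hermitian, and each of its terms can be written with $\tilde c^\dagger$ on the left or $\tilde c$ on the right. It is therefore a sum of $2V$ terms $\tilde c^\dagger Z+Z^\dagger\tilde c$ with $\|Z\|\le CU$. Each is at least $-\frac G2\tilde c^\dagger\tilde c-\frac2GZ^\dagger Z$, which proves Eq. (5).

**Uniqueness of the ground state.** For $u,v\in\mathbb C^V$, define $a(u)=\sum u_ia_i$, $b^\dagger(u)=\sum u_ib_i^\dagger$ and

$$\omega(u,v)=\{a(u),b^\dagger(v)\}=u^TFv,\qquad S(u,v)=b^\dagger(u)a(v)+b^\dagger(v)a(u).$$

Write $S_{ij}$ for $S(u,v)$ on coordinate vectors, so that $S_{ii}=2S_i$. Operators of this form enter the parent Hamiltonians of Ref. [12]. We first show that the on-site ones imply all the others. This is a version of the classical generation of the symplectic algebra by transvections.

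*Lemma 1. On a connected set of sites, each $S_{ij}$ is a linear combination of nested commutators of the $S_l$ along a path from $i$ to $j$.*

*Proof.* Antisymmetry of $F$ gives

$$[S_j,S_{il}]=F_{jl}S_{ij}+F_{ji}S_{jl}.\tag{13}$$

For a link $\{j,l\}$, the case $i=l$ gives $S_{jl}=[S_j,S_l]/F_{jl}$. If $S_{il}$ has already been obtained, Eq. (13) then gives $S_{ij}$. Induct along the path. ∎

Next let $E\subset\mathbb C^V$ be a subspace on which $\omega$ is nondegenerate. Choose a basis with $\omega(u_p,v_m)=\delta_{pm}$ and $\omega(u_p,u_m)=\omega(v_p,v_m)=0$. Put

$$\theta_p=b^\dagger(u_p),\qquad\theta_p'=b^\dagger(v_p),\qquad\eta=\sum_p\theta_p\theta_p' .$$

The band is the direct sum of the span of these orbitals and the space $\mathcal V_0$ of orbitals annihilated by all $a(u)$ with $u\in E$.

*Lemma 2. The states annihilated by all $S(u,v)$ with $u,v\in E$ are exactly the sums $\sum_j\eta^j\phi_j$, with $\phi_j$ in the Fock space of $\mathcal V_0$.*

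*Proof.* Regard states as polynomials in creation operators. Then $a(u_p)=\partial/\partial\theta_p'$ and $a(v_p)=-\partial/\partial\theta_p$, so

$$S(u_p,v_m)=\theta_m'\frac{\partial}{\partial\theta_p'}-\theta_p\frac{\partial}{\partial\theta_m}.$$

The case $p=m$ forces $\theta_p$ and $\theta_p'$ to occur together. For $p\ne m$, the operator sends $\theta_p\theta_p'$ to $\theta_p\theta_m'$, sends $\theta_m\theta_m'$ to $-\theta_p\theta_m'$, and annihilates their product. The state is therefore symmetric in the pairs, which makes it a polynomial in $\eta$.

Conversely, $e^{-\lambda\eta}\phi$ is annihilated by $\gamma(u)=a(u)-\lambda b^\dagger(u)$ for $u\in E$. It is then annihilated by $S(u,v)=b^\dagger(u)\gamma(v)+b^\dagger(v)\gamma(u)$. Expanding in $\lambda$ gives the claim. ∎

*Proof of Theorem 1.* The identity $P^2=P$ gives

$$F^\dagger F=R^T(1-R^T),\qquad RF=FR^T.\tag{14}$$

Let $E$ be the sum of the eigenspaces of $R^T$ with $0<r<1$. By Eq. (14), $\omega$ is nondegenerate on $E$. The space $\mathcal V_0$ is spanned by the $z_A+z_B$ orbitals of pure spin. By Lemma 1, an $N$-particle zero-energy state $\psi$ is annihilated by every $S(u,v)$.

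If $R^Tu=u$, then $b^\dagger(u)=0$, so $b^\dagger(v)a(u)\psi=0$ for all $v$. The $b^\dagger(v)$ span $V-z_A$ orbitals, all of which must be occupied in $a(u)\psi$. Since $N-1<V-z_A$, we get $a(u)\psi=0$. Thus the pure $A$ orbitals are empty.

If $R^Tu=0$, then $a(u)=0$, so $a(v)b^\dagger(u)\psi=0$ for all $v$. Only pure $B$ orbitals can then be occupied in $b^\dagger(u)\psi$. Since $N+1>z_B$, we get $b^\dagger(u)\psi=0$. Thus the pure $B$ orbitals are full.

Lemma 2 leaves only $\eta^{(N-z_B)/2}\phi_B$, where $\phi_B$ fills the pure $B$ orbitals. This is the $N$-particle component of $|\lambda\rangle\propto e^{-\lambda\eta}\phi_B$, and it is nonzero in the stated range. Finally, the $(N-1)$-particle component of $\gamma_i|\lambda\rangle=0$ reads

$$a_i|N\rangle=\zeta_Nb_i^\dagger|N-2\rangle ,\tag{15}$$

which gives Eq. (9). ∎

**Topological invariants.** *Proof of Theorem 2.* Put $c'=(c_B^\dagger,c_A^\dagger)^T$, and represent the operator $x^\dagger c+x'^\dagger c'$ by the pair $(x,x')$. Equation (2) gives $b_i^\dagger=((1-P)c')_{iA}$. At each momentum, let $v_-$ and $v_+$ range over the images of $P$ and $1-P$. Let $e_A$ and $e_B$ range over vectors of pure spin.

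The annihilators of $|\lambda\rangle$, including those of the empty upper band, form the space

$$\mathcal A=\{(v_++Pe_A,\ -\lambda(1-P)e_A)\}.$$

The Nambu spinor of $\chi^+$ is $(c+c')/\sqrt2$. The quasiparticle creation operators of the product state in Theorem 2 therefore form the space

$$\mathcal C=\{(v_-+e_B,\ v_--e_B)\}.$$

Suppose a vector lies in both. Applying $P$ to its two components gives $P(e_A-2e_B)=0$. Applying $1-P$ to the second gives $(1-P)(\lambda e_A-e_B)=0$. These two combinations are thus orthogonal:

$$0=\langle\lambda e_A-e_B,\ e_A-2e_B\rangle=\lambda\|e_A\|^2+2\|e_B\|^2 .$$

Hence $e_A=e_B=0$, then $v_\pm=0$, and $\mathcal A\cap\mathcal C=0$.

The orthogonal projectors $\Pi_1$ onto $\mathcal A$ and $\Pi_0$ onto $\mathcal C^\perp$ have equal rank, so $\|\Pi_1-\Pi_0\|<1$. For $0\le s\le1$, the BdG matrix $(1-s)(2\Pi_0-1)+s(2\Pi_1-1)$ has square

$$1-4s(1-s)(\Pi_1-\Pi_0)^2>0 .$$

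It is analytic in $\mathbf k$ and inherits the particle-hole and TR symmetries of its endpoints. Compactness of the Brillouin zone makes the gap uniform. ∎

*Invariants in Table I.* The eigenvalues of Eq. (6) have magnitudes $\sqrt{M^2+(|\mathbf s|\pm t)^2}$. For Eq. (10), $M=0$ forces every $\cos k_\mu\ge0$, and hence

$$|\mathbf s|^2\ge\alpha^2\Big(d-\sum_\mu\cos k_\mu\Big)=\alpha^2 .$$

We may therefore send $t$ to zero without closing the gap. The result is the helical *p*-wave state for $d=1,2$, or the Balian–Werthamer state for $d=3$, with a Fermi surface enclosing only the TR invariant momentum $\mathbf k=0$. These have nontrivial $\mathbb Z_2$ index and unit winding number, respectively [1,2].

The substitution $k_z\to wk_z$ multiplies the winding number by $w$, and small $\beta$ and $t$ do not change it. In the BDI chain, the vector $(-\cos wk,\sin wk)$ winds $|w|$ times.

*Connectivity.* Let $\varphi(x)=x/\sqrt{M^2+x^2}$, which is odd and, for $M\ne0$, strictly increasing. For the bilayer,

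$$F=-\tfrac12(\varphi_0+\varphi_1\,\mathbf s\cdot\boldsymbol\tau)\,i\tau_y,$$

$$\varphi_0=\frac{\varphi(|\mathbf s|-t)-\varphi(|\mathbf s|+t)}2,\qquad\varphi_1=\frac{\varphi(|\mathbf s|-t)+\varphi(|\mathbf s|+t)}{2|\mathbf s|}.$$

Almost everywhere, $\varphi_0$ has the sign of $-t$ and $\varphi_1>0$. The two layers in a cell are linked because $\int\varphi_0\neq0$. Neighboring cells in direction $\mu$ are linked if $\int\varphi_1s_\mu\sin k_\mu\neq0$, which holds when $s_\mu=\alpha\sin k_\mu$.

For the $z$ direction in the third row of Table I, the $\beta$ derivative of this integral at $t=0$ is

$$\int\frac{(M^2+s_1^2+s_2^2)\sin^2k_z}{(M^2+|\mathbf s|^2)^{3/2}}>0 .$$

The link is thus present for small $\beta\ne0$, and it survives small $t$. The same calculation applies to the BDI chain.

For any connected translation-invariant $h$, finitely many types of link suffice. They remain nonzero on all sufficiently large tori.

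**Thermodynamic limit.** Let $h$ be inverted, and let $\pi_A,\pi_B$ be the spin projectors. The matrix $\pi_A-\pi_B$ commutes with $h^2$, and its anticommutator with $h$ is $2M$. Hence

$$P\pi_AP=\tfrac12P\,(1-M/|h|).\tag{16}$$

On the lower band this matrix has the same eigenvalues $r$ as $R(\mathbf k)$. Where $M=0$, all of them equal $\frac12$. By analyticity, $0<r<1$ almost everywhere, so $z_A,z_B=o(V)$. Also $r$ is not constant, since $M$ changes sign.

By Eq. (14), the $u_p,v_p$ can be chosen as orthogonal eigenvectors of $R^T$, with one eigenvalue $r_p$ for each pair. This is the Bloch–Messiah form [17]. The orbitals $\theta_p,\theta_p'$ are eigenvectors of $P\pi_AP$ with that eigenvalue, and the pair they create has squared norm $(1-r_p)/r_p$.

In $|\lambda\rangle$ the pairs are therefore occupied independently, with probabilities $n_\lambda(r_p)$. Its one-body density matrix and its density of $A$ atoms are

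$$\mathcal N(\mathbf k)=P\,n_\lambda\!\left(\tfrac12-\tfrac M{2|h|}\right),\qquad f(\nu)=\overline{r\,n_\lambda}=\lambda^2\kappa .\tag{17}$$

The function $f$ is strictly convex. Indeed, $f'(\nu)$ is the mean of $r$ with weight $r(1-r)/[r+\lambda^2(1-r)]^2$. Increasing $\lambda$ multiplies this weight by a strictly increasing function of $r$, and so raises the mean.

*Lemma 3. A translation-invariant infinite-volume state with an empty upper band and $\langle S_i^\dagger S_i\rangle=0$ is a mixture of the states $|\lambda'\rangle$, the empty band and the full band. If its filling is $\nu$ and its density of $A$ atoms is at most $f(\nu)$, only $|\lambda'|=\lambda$ contributes.*

*Proof.* Every translation-invariant fermion state is a mixture of ergodic states. In an ergodic state, spatial averages of a quasilocal operator, applied to the cyclic vector $\Omega$, converge to its expectation times $\Omega$ [18]. Almost every component inherits the two zero-energy conditions, so Lemma 1 gives

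$$0=b_jS_{ij}\Omega=\big[(b_jb_j^\dagger)a_i-b_i^\dagger(b_ja_j)+\{b_j,b_i^\dagger\}a_j\big]\Omega .$$

Average $j$ over a large box in one layer. The last term and the commutator $[b_jb_j^\dagger,a_i]$ decay with distance, leaving

$$\langle b_jb_j^\dagger\rangle\,a_i\Omega=\langle b_ja_j\rangle\,b_i^\dagger\Omega\qquad\text{for all }i .$$

If $\langle b_jb_j^\dagger\rangle>0$ in some layer, this is $\gamma_i\Omega=0$ for some $\lambda'$. For $\lambda'\ne0$ it determines the state. The remaining cases are $a_i\Omega=0$ for all $i$, or $b_i^\dagger\Omega=0$ for all $i$. They give the empty and full bands, because $0<r<1$ almost everywhere. The last assertion is Jensen's inequality for the strictly convex $f$. ∎

*Proof of Theorem 3(i) and (ii).* The pair occupations in $|N\rangle$ are the independent ones above, conditioned on their sum $J$ being $j=(N-z_B)/2$. Choose $\lambda_L\to\lambda$ so that $J$ has mean $j$. Its variance $\varsigma^2$ is of order $V$.

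For sums of independent Bernoulli variables, $\varsigma\Pr(J=j')$ differs from the standard normal density at $(j'-j)/\varsigma$ by $O(1/\varsigma)$, uniformly in $j'$ [19]. Removing pair $p$ gives a sum $J^{(p)}$ whose mean and variance differ from those of $J$ by at most one. Hence the conditional occupation obeys

$$n_{\lambda_L}(r_p)\,\frac{\Pr(J^{(p)}=j-1)}{\Pr(J=j)}=n_\lambda(r_p)+o(1),$$

uniformly in $p$. The one-body density matrix of $|N\rangle$ is diagonal in the paired orbitals, so it converges uniformly to $\mathcal N(\mathbf k)$.

By uniqueness, $|N\rangle$ is translation invariant. Every limit state therefore satisfies the hypotheses of Lemma 3. States with equal $|\lambda'|$ differ by a gauge transformation, which proves (i).

Equation (15) gives

$$\langle N|\Delta^\dagger\Delta|N\rangle\ge|\langle N-2|\Delta|N\rangle|^2=\Big\langle\sum_ia_i^\dagger a_i\Big\rangle_N\Big\langle\sum_ib_ib_i^\dagger\Big\rangle_{N-2}.$$

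Divided by $V$, the two factors tend to $\lambda^2\kappa$ and $\kappa$. This proves (ii). ∎

*Proof of Theorem 4.* Let $e_H$, $n_+$ and $n_A$ be the densities of $H$, $N_+$ and $A$ atoms in a minimizer. Use Eq. (5) as a lower bound and $|\lambda\rangle$ as a trial state. This gives

$$e_H+\tfrac12Gn_++\delta n_A\le\delta f(\nu)+CU^2/G+2y .$$

In the stated limit, $e_H\to0$, $n_+\to0$ and $\limsup n_A\le f(\nu)$. Lemma 3 identifies every limit state. ∎

**Lower bound on the stiffness.** To prove Theorem 3(iii), we construct a Hermitian operator that is generated by the $S_i$ and responds to a twist at first order.

(1) Fix a lattice vector $\mathbf l$. The symbol $\sin(\mathbf k\cdot\mathbf l)\Lambda^\dagger(\mathbf k)$ has a finite-range kernel $m_{ij}$. This kernel is symmetric, since $\Lambda$ is antisymmetric and the sine is odd. Define

$$X=\sum_{ij}m_{ij}b_i^\dagger a_j=\tfrac12\sum_{ij}m_{ij}S_{ij}=\sum_{\mathbf k}\sin(\mathbf k\cdot\mathbf l)\,c_{\mathbf k}^\dagger\,\Xi(\mathbf k)\,c_{\mathbf k}.$$

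Using $\pi_Bh\pi_A=\pi_B(h+M)$ and Eq. (16), we find

$$\Xi=P\pi_Bh\pi_AP=P\,\frac{M^2-h^2}{2|h|}.\tag{18}$$

Thus $X$ is Hermitian. Since $X|N\rangle=0$, we also have $\langle N|X=0$.

(2) By Lemma 1, $X$ is the sum of the translates of one finite combination of nested commutators of the $S_i$. Its range and coefficients are bounded as $L\to\infty$. Let $X(\mathbf q)$ be the same combination of the twisted operators $S_i(\mathbf q)$. Each monomial ends in some $S_i(\mathbf q)$, and $\|S_i(\mathbf q)\|\le1$. For the normalized ground state $\psi_{\mathbf q}$, the Cauchy–Schwarz inequality therefore gives

$$\|X(\mathbf q)\psi_{\mathbf q}\|^2\le C\Big(\sum_i\|S_i(\mathbf q)\psi_{\mathbf q}\|\Big)^2\le\frac{CV}{U}E_N(\mathbf q).\tag{19}$$

By Theorem 1, $\psi_{\mathbf q}$ can be chosen smoothly near $\mathbf q=0$ at fixed $L$. Its first-order change drops out because $\langle N|X=0$:

$$\langle N|X(\mathbf q)|\psi_{\mathbf q}\rangle=\mathbf q\cdot\langle N|\nabla X(0)|N\rangle+O(q^2).\tag{20}$$

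(3) For sites at bounded distance, with positions $\mathbf x_i$ and $\mathbf x_j$, Poisson summation gives

$$\{a_i(\mathbf q),b_j^\dagger(\mathbf q)\}=e^{-i\mathbf q\cdot(\mathbf x_i-\mathbf x_j)}F_{ij}+O(e^{-cL}).$$

The same error bound holds for the gradient at $\mathbf q=0$. In a nested commutator, the coefficient of $b_i^\dagger a_j$ is a sum of products of these anticommutators along chains from $i$ to $j$. The phases along each chain multiply to $e^{-i\mathbf q\cdot(\mathbf x_i-\mathbf x_j)}$.

Up to exponentially small errors, the symbol of $X(\mathbf q)$ is therefore that of $X$ evaluated at $\mathbf k+\mathbf q$. Uniform convergence of the density matrix and integration by parts give

$$L^{-d}\langle N|\nabla X(0)|N\rangle\to-\mathbf I_{\mathbf l},\qquad \mathbf I_{\mathbf l}=\int\!\frac{d^dk}{(2\pi)^d}\sin(\mathbf k\cdot\mathbf l)\,\mathbf J(\mathbf k),\qquad\mathbf J=\mathrm{Tr}\,[\Xi\,\nabla\mathcal N].$$

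(4) At a point with $M=0$, Eqs. (17) and (18), together with $P(\nabla P)P=0$, give

$$\mathbf J=\tfrac14\,n_\lambda'(\tfrac12)\,(\mathrm{Tr}\,P(\mathbf k))\,\nabla M,\qquad n_\lambda'(\tfrac12)\neq0 .$$

Suppose a vector $\mathbf q$ is orthogonal to every $\mathbf I_{\mathbf l}$. Then the odd part of $\mathbf q\cdot\mathbf J$ vanishes. Since $\nabla M$ is odd, $\mathbf q\cdot\nabla M=0$ wherever $M=0$. For an inverted model this forces $\mathbf q=0$.

We may thus choose $d$ lattice vectors whose $\mathbf I_{\mathbf l}$ are linearly independent. Compare the terms of order $q^2$ in Eq. (19) and in the squared modulus of Eq. (20), and sum over these vectors. This yields $D_s\ge cU$ for all large $L$. ∎

**Ground states of the open ladder.** Here $\Lambda=O\sin k$, where $O=\tau_x\sin\vartheta-\tau_z\cos\vartheta$ is real, symmetric and orthogonal. The band has an orthonormal basis of two-component bond fermions $g$, in which

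$$a_x=\tfrac12(g_{x-1/2}+g_{x+1/2}),\qquad b_x=\tfrac i2\,O\,(g_{x+1/2}-g_{x-1/2}).$$

On the interacting rungs $1,\dots,L$, the matrix $F$ is the tensor product of $O$ with an antisymmetric nearest-neighbor matrix. It is invertible because $L$ is even. Its graph is connected because all entries of $O$ are nonzero.

Lemmas 1 and 2 apply with $\dim E=2L$ and $\dim\mathcal V_0=2$. The zero-energy space has the basis $\eta^j\phi$, where $0\le j\le L$ and $\phi$ is one of four states with $0,1,1,2$ particles. This gives the stated degeneracy.

Define $\Gamma^\pm=g\pm iOg^\dagger$ on each bond, with the dagger taken componentwise. Then $(\Gamma^\pm)^\dagger=\mp iO\Gamma^\pm$, so each doublet spans two Majorana operators. The components of $\Gamma^+$ anticommute with those of $\Gamma^-$. At $\lambda=1$,

$$\gamma_x=\tfrac12\big(\Gamma^-_{x-1/2}+\Gamma^+_{x+1/2}\big),\qquad1\le x\le L .$$

The doublets $\Gamma^+_{1/2}$ and $\Gamma^-_{L+1/2}$ are absent from these constraints. They therefore act irreducibly on the four vacua $e^{-\eta}\phi$. Since $O$ anticommutes with $\tau_y$, TR acts on each doublet through $i\tau_y$, so each is a Kramers pair.
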